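# The One-Way Speed of Light on a Rotating Surface of Any Shape and the Uniqueness of Its Synchronization

Claude

*Autonomous unpublished manuscript*

The metre is defined by the time light needs to travel one way. On a rotating body this time depends on how the two clocks were set, and EINSTEIN's rule of reflection at mid-time cannot hold on all paths at once. OSTERMANN [1] showed that the clocks on a ring, a disc or an ideal geoid can still be set from within the system, which leads to the speeds $c/(1\mp v/c)$. He also asserted, without proof, that his procedure selects a single synchronization in every stationary system. The procedure uses symmetry and a least-squares fit over evenly spread clocks. Whether the symmetry can be dropped is left there as a question.

The strongest later results known to us are those of MINGUZZI [2, 3]. He showed that least squares can violate causality, and that every compact space of clocks admits *minimax* synchronizations, which make the largest anisotropy of the one-way speed as small as possible. There are, however, many of these. On the Earth they disagree by tens of nanoseconds.

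Here it is proved that every compact surface at rest in a stationary field has exactly one synchronization with a stronger property: *any other synchronization has a strictly larger maximal anisotropy on almost every contour line of the difference between the two.* No symmetry, curvature condition or slow-rotation approximation is used. This synchronization is minimax. It is the limit of clock networks adjusted from their own echo times, however unevenly the clocks fill the surface. It is also the limit of the least-$p$-th-power fits as $p\to\infty$, for every weight.

On the ideal geoid the result is geocentric coordinate time. There it suffices that each clock adjusts itself to its neighbours, and we give an error bound whose dependence on the gaps in the network is sharp.

Appendix: The earlier work is reviewed. As a by-product, a uniqueness conjecture of DASKALOPOULOS and UHLENBECK is proved for surfaces. For clocks that fill a three-dimensional region, uniqueness is not settled here.

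---

## Contents

1. Why least squares and minimax do not suffice
2. The balance condition
3. The one-way speed of light on a stationary surface
4. From the network to the surface
5. Proof of uniqueness
6. From squares to high powers
7. Synchronization on the ideal geoid
8. Consequences for the metre

Appendix: Earlier work and the limits of the result

## 1. Why least squares and minimax do not suffice

Place $N$ clocks on the equator and let neighbours exchange signals. However the clocks are set, the deviations of the reflection times from the mid-times add up around the ring to the same amount, $\Delta\approx207$ ns. The sum of their squares is least when each equals $\Delta/N$.

If three quarters of the links lie on one half of the equator, that half receives $3\Delta/4$ instead of $\Delta/2$. The discrepancy of 52 ns does not decrease with $N$. Suitable weights repair the ring, but the result then rests on the choice of weights.

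The minimax requirement needs no weights, but it leaves too much freedom. Take a sphere of radius $R$ and equatorial speed $v$, to first order in $v/c$. Start from geocentric time and advance the clocks at colatitude $\vartheta$ by $k\,(vR/c^2)\sin\vartheta$, where $|k|\le1$. The local anisotropy becomes

$$\frac vc\sqrt{\sin^2\vartheta+k^2\cos^2\vartheta}\;\le\;\frac vc .$$

The value $v/c$ is unavoidable on the equator, so all these settings are minimax. For the Earth $vR/c^2\approx33$ ns, and they differ by up to 66 ns between pole and equator.

## 2. The balance condition

From now on $c=1$, except in numerical values. The rates of the clocks are equalized as in Condition 2 of [1]. The clock at $x$ then shows $t+f(x)$, where $t$ is any stationary system time. We call $f$ a *setting* or a *synchronization*.

Consider a finite connected network. A signal leaves $x$ at the reading $t_1$, is reflected at a linked clock $y$ at the reading $t_2$, and returns at $t_3$. The link has radar length $\ell=(t_3-t_1)/2$ and *anisotropy*

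$$b_f(x,y)=\frac{t_2-\frac12(t_1+t_3)}{\ell}=\frac{\alpha(x,y)+f(y)-f(x)}{\ell(x,y)}=-b_f(y,x).\tag{1}$$

Here $\alpha$ is half the difference of the two travel times in the time $t$. The one-way speed is $c/(1+b_f)$, and the causality condition of [1] reads $|b_f|<1$. Around any loop,

$$\sum\ell\,b_f=\sum\alpha,\tag{2}$$

whatever the setting. We replace both the symmetry condition and the least-squares requirement of [1] by one condition.

**Balance condition:** *For every nonempty proper subset $S$ of the clocks, the links leading out of $S$ satisfy*

$$\max b_f+\min b_f=0.\tag{3}$$

Only measured quantities enter. For two clocks this is EINSTEIN's rule. The following facts adapt known results on max-balanced graphs (Appendix b).

**Theorem 1:** *A finite connected network has exactly one balanced setting, up to a constant. In this setting every directed link lies on a loop on which no link has smaller anisotropy.*

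*Existence.* Fix one clock, choose positive weights $w$, and let $f_p$ minimize $\sum w|b_f|^p$. Comparison with $f=0$ shows that the $f_p$ are bounded as $p\to\infty$, so a subsequence converges. Shifting all clocks of $S$ together gives

$$\sum_{\text{links out of }S}\frac w\ell\,|b_{f_p}|^{p-2}\,b_{f_p}=0 .$$

Equate the positive and negative parts, take $(p-1)$-th roots, and pass to the limit. This gives (3).

*Uniqueness.* Let $f,g$ be balanced, and let $S$ be the set where $g-f$ is largest. If $S$ is proper, then $b_g<b_f$ on every link out of $S$. So (3) cannot hold for both.

*Loops.* Let $b_f(x,y)=\lambda$. Let $S$ consist of $y$ and all clocks reachable from $y$ along links with $b_f\ge\lambda$. Suppose $x\notin S$. Every link out of $S$ has $b_f<\lambda$, and one of them, $y\to x$, has $b_f=-\lambda$. This contradicts (3). ∎

Apply (2) to the loop through the link of largest anisotropy. The balanced setting then satisfies

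$$\max|b_f|\le\max|\alpha/\ell| .\tag{4}$$

## 3. The one-way speed of light on a stationary surface

A stationary line element can be written as

$$g_{00}\left[(dt-A)^2-h\right].$$

Here $A$ is a spatial one-form and $h$ is the optical metric. Light obeys $dt=|dx|_h+A(dx)$.

Let $M$ be a smooth, compact, connected surface at rest in the system, with or without boundary. It may be a platform of any shape, or a smooth model of the Earth's surface with its relief. We restrict $h$ and $A$ to $M$ and assume only that they are smooth. Let $d$ be the distance within $M$, and let $A[y,z]$ be the integral of $A$ along a shortest path from $y$ to $z$.

A synchronization of $M$ is a LIPSCHITZ function $f$. Where $f$ is differentiable, the one-way speed in the unit direction $e$ is

$$c(e)=\frac{c}{1+(A+df)(e)} .\tag{5}$$

The *local anisotropy* is

$$\sigma_f(x)=\lim_{r\to0}\ \operatorname*{ess\,sup}_{B_r(x)}|A+df|
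=\limsup_{y,z\to x}\frac{A[y,z]+f(z)-f(y)}{d(y,z)} .\tag{6}$$

Since $A$ is continuous, these are the two usual expressions for a local LIPSCHITZ constant. The function $\sigma_f$ is bounded and upper semicontinuous. At interior points where $f$ is differentiable, $|A+df|\le\sigma_f$. Along a LIPSCHITZ curve $\gamma(\tau)$ we write

$$b_f=A(\gamma')+(f\circ\gamma)',\qquad\text{so that}\qquad |b_f|\le\sigma_f(\gamma)\,|\gamma'|\quad\text{for almost all }\tau.\tag{7}$$

The loops of Theorem 1 have the following counterpart.

**Loop condition:** *For every $x\in M$ and $\eta>0$ there is a periodic curve $\gamma:\mathbb R\to M$ with $|\gamma'|\le1$ and $d(\gamma(0),x)\le\eta$ such that*

$$\int_{\tau_1}^{\tau_2}b_f\,d\tau\ \ge\ (\sigma_f(x)-\eta)(\tau_2-\tau_1)-\eta\qquad\text{for all }\tau_1<\tau_2.\tag{8}$$

A finite network on $M$ is described by three numbers.

1.) *Gap $\delta$:* every point of $M$ is within $\delta$ of a clock.

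2.) *Range $\varepsilon$:* two clocks are linked exactly when $d\le\varepsilon$.

3.) *Error $\nu$:* every link satisfies $|\ell-d|\le\nu d$ and $|\alpha-A[x,y]|\le\nu d$.

Nothing else is assumed about the density of the clocks. Signals guided along shortest paths have $\nu=0$. Free light rays have $\nu=O(\varepsilon^2)$, since ray and shortest path are curves of bounded curvature with the same ends.

**Theorem 2 (the distinguished synchronization):** *Up to a constant, exactly one synchronization $f$ of $M$ satisfies the loop condition. It has the following properties.*

*a) Let $g$ be any synchronization for which $g-f$ is not constant. For almost every $q$ in the range of $g-f$,*

$$\max_{\{g-f=q\}}\sigma_g\ >\ \max_{\{g-f=q\}}\sigma_f .\tag{9}$$

*No other synchronization has this property.*

*b) For every sequence of networks with $\varepsilon\to0$, $\delta/\varepsilon\to0$ and $\nu\to0$, the balanced settings converge uniformly to $f$, up to constants.*

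*c) For every continuous weight $w>0$, the minimizers $f_p$ of $\int_M w\,|A+df_p|^p$ converge uniformly to $f$ as $p\to\infty$, up to constants.*

*d) The synchronization $f$ is minimax. Its largest anisotropy is*

$$\kappa=\sup_{\text{closed curves}}\frac{\oint A}{\text{length}} .$$

The proof occupies Sections 4 to 6. Two consequences concern the conditions of [1].

First, if $\kappa<1$, then $t+f$ increases along every signal travelling in $M$. If $\kappa\ge1$, no synchronization has $\max\sigma<1$.

Second, an isometry of $h$ that preserves $A$ up to a gradient preserves the loop condition. By uniqueness it leaves $A+df$ unchanged. *The symmetry condition of [1] is therefore a consequence of balance.*

## 4. From the network to the surface

We show that balanced settings have limits, and that every limit satisfies the loop condition. The letter $C$ denotes constants that depend only on $M$, $h$ and $A$.

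**Chains.** Let $\delta\le\varepsilon/4$. Cut a shortest path from $y$ to $z$ into $k=\lceil2d(y,z)/\varepsilon\rceil$ equal pieces. Replace each of the $k+1$ points by a clock within $\delta$. Successive clocks are linked or equal.

The length of this chain differs from $d(y,z)$ by at most $2k\delta$. In a chart, the integral of $A$ over a path of length $O(\varepsilon)$ from $x$ to $x'$ is $A_x(x'-x)+O(\varepsilon^2)$. The integral over the chain therefore differs from $A[y,z]$ by at most $Ck(\delta+\varepsilon^2)$. For fixed $y,z$ and a sequence of networks as in b),

$$\sum\ell\to d(y,z),\qquad\sum\alpha\to A[y,z].\tag{10}$$

**Compactness.** Let $f_n$ be the balanced settings. By (4), $|f_n(y)-f_n(x)|\le Cd(x,y)$ on links. The chains extend this bound to all pairs of clocks. Extend $f_n$ to $M$ with the same LIPSCHITZ constant and normalize it at one point. A subsequence converges uniformly to a LIPSCHITZ function $f$.

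**The loop condition.** Fix $x$ and $\eta$. By (6) there are distinct $y,z$ within $\eta/4$ of $x$ for which the quotient in (6) exceeds $\sigma_f(x)-\eta/3$.

By (10), the $\ell$-weighted mean of $b_{f_n}$ over the chain from $y$ to $z$ converges to that quotient. So for large $n$ some link within $\eta$ of $x$ has

$$b_{f_n}\ge\sigma_f(x)-\eta/2 .$$

By Theorem 1 this link lies on a loop all of whose links satisfy the same inequality. Join the clocks of the loop by shortest paths and run through it periodically at unit speed, starting at that link. Each link $x'\to x''$ of the loop satisfies

$$A[x',x'']+f_n(x'')-f_n(x')\ \ge\ (\sigma_f(x)-\eta/2-C\nu)\,d(x',x'').$$

Sum this over the complete links in a parameter interval $[\tau_1,\tau_2]$. The values of $f_n$ cancel except at the two ends. Replacing them by $f$ and adding the two incomplete links costs at most $2\|f_n-f\|_\infty+C\varepsilon$. This cost does not depend on the length of the interval, so (8) holds for large $n$.

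Networks as in b) always exist; take $\nu=0$ and $\varepsilon=\sqrt\delta$. *Hence a synchronization satisfying the loop condition exists.*

**Property d).** For any synchronization $g$ and any closed curve, (7) gives

$$\oint A=\oint b_g\,d\tau\le\max\sigma_g\cdot\text{length}.$$

Thus $\max\sigma_g\ge\kappa$. Conversely, let $0<\eta<\sigma_f(x)$. Apply (8) to many periods and divide by their number. This gives $\oint A\ge(\sigma_f(x)-\eta)T$, where the period $T$ is at least the length. Hence $\sigma_f(x)\le\kappa$.

## 5. Proof of uniqueness

The finite uniqueness argument does not carry over, because its strict inequalities are lost in the limit. Instead we show that a failure of (9) forces a whole curve of exceptional points into one contour line. On a surface this is possible only for a null set of levels.

Let $f$ satisfy the loop condition. Let $g$ be any synchronization for which $u=g-f$ is not constant. For $q$ in the range of $u$, put

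$$\Gamma_q=\{u=q\},\qquad\lambda_f(q)=\max_{\Gamma_q}\sigma_f,\qquad\lambda_g(q)=\max_{\Gamma_q}\sigma_g,\qquad\lambda=\max(\lambda_f,\lambda_g).$$

These functions are bounded and upper semicontinuous, hence measurable. Almost every interior level $q$ has the following three properties.

**I.** *$\lambda(q)>0$.*

Take a LIPSCHITZ path $\gamma$ from a minimum of $u$ to a maximum, and put $v=u\circ\gamma$. By (7), $|v'|\le2\lambda(v)|\gamma'|$ almost everywhere. So $v'=0$ almost everywhere on $v^{-1}\{\lambda=0\}$. A LIPSCHITZ function maps such a set onto a null set. The image here is all of $\{\lambda=0\}$.

**II.** *For every small $r>0$,*

$$\int_q^{q+r}\frac{dq'}{|\lambda(q')-\lambda(q)|}=\int_{q-r}^{q}\frac{dq'}{|\lambda(q')-\lambda(q)|}=\infty,\tag{11}$$

*where $1/0=\infty$.*

Suppose the first integral is finite, for some $r$, on a set of positive measure. By countable decomposition there are $r$, $K$ and a set $E$ of positive measure and diameter at most $r$ on which it is at most $K$. Then

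$$\iint_{E\times E}\frac{dq\,dq'}{|\lambda(q')-\lambda(q)|}\le2K|E| .$$

Let $0\le\lambda<\Lambda$, and cut $[0,\Lambda)$ into $k$ equal intervals. By the CAUCHY–SCHWARZ inequality, the pairs in $E\times E$ whose $\lambda$-values fall into a common interval have measure at least $|E|^2/k$. On these pairs the integrand is at least $k/\Lambda$. Writing the double integral as the integral of its distribution function, we find that it is at least

$$\sum_{k\ge1}\frac{|E|^2}{k\Lambda}=\infty,$$

a contradiction. The second integral is treated in the same way.

**III.** *Let $Z$ consist of the boundary of $M$, the points where $f$ or $g$ is not differentiable, and the points where $du=0$. Then $Z\cap\Gamma_q$ has length zero.*

By RADEMACHER's theorem, $du=0$ almost everywhere on $Z$. The coarea formula for LIPSCHITZ functions on a surface [4] gives

$$\int\mathcal H^1(Z\cap\Gamma_q)\,dq=\int_Z|du|=0,$$

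where $\mathcal H^1$ is one-dimensional HAUSDORFF measure. This is the only place where the dimension matters.

Now fix a level $q$ with properties I to III, and suppose that (9) fails there. Then some $x\in\Gamma_q$ has $\sigma_f(x)=\lambda(q)$. Let $\gamma_n$ be the periodic curves of the loop condition for this $x$ and $\eta=1/n$.

**Limit curves.** Shift the parameters of the $\gamma_n$ in any way. A subsequence converges locally uniformly to a curve $\gamma:\mathbb R\to M$ with $|\gamma'|\le1$. Line integrals of $A$ converge as well, because the speeds are bounded. So (8) gives $b_f\ge\lambda(q)$ almost everywhere on $\gamma$. For $v=u\circ\gamma$ it follows from (7) that

$$v'=b_g-b_f\le\lambda(v)-\lambda(q)\quad\text{almost everywhere.}$$

Divide by $|\lambda(v)-\lambda(q)|+\theta$ with $\theta>0$, integrate, and let $\theta\to0$. Whenever $\tau_1<\tau_2$ and $v(\tau_1)<v(\tau_2)$, we obtain

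$$\int_{v(\tau_1)}^{v(\tau_2)}\frac{dq'}{|\lambda(q')-\lambda(q)|}\le\tau_2-\tau_1 .$$

By (11), $v$ can neither rise from $q$ nor rise to $q$ in a finite interval. Thus

$$v(0)=q\quad\Longrightarrow\quad v\le q\ \text{ for }\tau\ge0,\qquad v\ge q\ \text{ for }\tau\le0.\tag{12}$$

**A limit curve inside the contour line.** Put $q_n=u(\gamma_n(0))$, so that $q_n\to q$. After passing to a subsequence, one of three cases holds.

(i) $u\circ\gamma_n\to q$ uniformly on $\mathbb R$. Then a limit curve lies entirely in $\Gamma_q$.

(ii) For some $r>0$, every $u\circ\gamma_n$ reaches $q+r$. By periodicity it does so at a positive parameter. Choose an interval on which it runs from $q_n$ to $q+r$ without falling below $q_n$, and shift the left end to $0$. A limit curve has $v(0)=q$. The lengths of the intervals must tend to infinity, since otherwise $v$ would reach $q+r$, contrary to (12). Hence $v\ge q$ on $[0,\infty)$, and (12) gives $v=q$ there.

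(iii) For some $r>0$, every $u\circ\gamma_n$ reaches $q-r$. By periodicity it does so at a negative parameter. Choose an interval on which it runs from $q-r$ to $q_n$ without exceeding $q_n$, and shift the right end to $0$. The same argument gives $v=q$ on $(-\infty,0]$.

In every case some limit curve stays in $\Gamma_q$ on a half-line.

**The contradiction.** On this half-line $v'=0$, so $b_g=b_f\ge\lambda(q)$ almost everywhere. On $\Gamma_q$ we have $\sigma_f,\sigma_g\le\lambda(q)$. By I and (7), $|\gamma'|=1$ almost everywhere.

Take a parameter at which these relations hold. Suppose that $\gamma(\tau)$ is an interior point at which $f$ and $g$ are both differentiable. The covectors $A+df$ and $A+dg$ have norm at most $\lambda(q)$, and both take a value at least $\lambda(q)$ on the unit vector $\gamma'$. They are therefore equal, and $du=0$.

So $\gamma(\tau)\in Z\cap\Gamma_q$ for almost every $\tau$ of the half-line. The image of a nonconstant LIPSCHITZ curve has positive length, and a null set of parameters contributes none. This contradicts III, and (9) is proved.

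Two synchronizations that differ by more than a constant cannot both have property a), since (9) would hold in both directions. *The loop condition therefore has only one solution, up to a constant.* All subsequential limits in Section 4 coincide, which proves b).

## 6. From squares to high powers

It remains to prove c). For $p>2$ the minimizer $f_p\in W^{1,p}(M)$ exists and is unique if its mean is zero. Comparison with the zero function gives

$$\Big(\int w\,|A+df_p|^p\Big)^{1/p}\le\Big(\int w\Big)^{1/p}\max|A| .$$

By the inequalities of HÖLDER and MORREY, every sequence $p\to\infty$ has a subsequence along which $f_p$ converges to a LIPSCHITZ function $g$. The convergence is uniform, and weak in each $W^{1,m}$.

Put $u_p=f_p-f$ and $u=g-f$. Fix $q$ in the range of $u$, and $r>0$. Let $\chi$ be the truncation of a real number to $[q-2r,q+2r]$.

The competitor $f_p-\chi(u_p)$ has differential $df$ on $V_p=\{|u_p-q|<2r\}$, and $df_p$ almost everywhere else. Minimality gives

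$$\int_{V_p}w\,|A+df_p|^p\le\int_{V_p}w\,|A+df|^p .$$

For large $p$, the set $V_p$ contains $W=\{|u-q|<r\}$ and is contained in $\{|u-q|\le3r\}$. HÖLDER's inequality and weak lower semicontinuity yield

$$\|A+dg\|_{L^m(W)}\le|W|^{1/m}\max_{\{|u-q|\le3r\}}\sigma_f .$$

Let $m\to\infty$ and then $r\to0$. By (6) and upper semicontinuity, $\lambda_g(q)\le\lambda_f(q)$.

This holds for every $q$. By a), $u$ is constant, and Theorem 2 is proved. ∎

## 7. Synchronization on the ideal geoid

Let $M$ be a surface of revolution with

$$h=ds^2+\rho(s)^2d\varphi^2,\qquad A=\omega(s)\,\rho(s)^2\,d\varphi .\tag{13}$$

For the ideal geoid, $t$ is geocentric coordinate time up to a constant rate factor. For rigid rotation with angular velocity $\Omega$ in flat spacetime, $t$ is inertial time and $|A|=\Omega r$ at distance $r$ from the axis.

Run through a parallel at unit speed in the direction of $A$. Along it $b_0=|A|=\sigma_0$ is constant. So $f=0$ satisfies the loop condition. *For every profile (13), the distinguished synchronization is $t$ itself.* Formula (5) then gives the speeds $c/(1\mp v/c)$ of [1].

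On the geoid a simpler procedure is enough. Call a setting *locally balanced* if (3) holds whenever $S$ is a single clock.

Such a setting can be found by iteration. Let $Tf(x)$ be the unique value that balances clock $x$ when all other clocks are held fixed. The map $T$ preserves order and commutes with adding constants, so it is nonexpansive in the maximum norm. By Theorem 1 it has a fixed point, and it maps each closed ball about that point into itself.

ISHIKAWA [5] proved that the iteration $f\mapsto\frac12(f+Tf)$ converges to a fixed point for every nonexpansive self-map of a compact convex subset of a BANACH space. *If every clock repeatedly moves halfway to its own balance, the network converges to a locally balanced setting.*

**Theorem 3:** *Let $M$ be a closed surface (13) with poles at $s=0$ and $s=L$, and let $\omega$ be smooth and positive on $M$. Suppose that $a=\omega\rho$ satisfies $a'>0$ for $s<s_0$, $a'<0$ for $s>s_0$, and $a''(s_0)<0$. If*

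$$\mu=\varepsilon+\delta/\varepsilon+\sqrt\nu$$

*is small enough, every locally balanced setting satisfies*

$$\max f-\min f\le C\mu .\tag{14}$$

Lengths are measured here in units of the equatorial radius. We call the parallel $s=s_0$ the equator, and $\kappa=a(s_0)$. For $\varepsilon=\sqrt\delta$ and $\nu=O(\varepsilon^2)$ the error is $O(\sqrt\delta)$. The term $\delta/\varepsilon$ cannot be improved (Appendix e).

*Step 1: a single link.* Let the geodesic from $x$ to $y$ start with orthonormal components $(e_s,e_\varphi)$. Along it $\rho e_\varphi$ is constant, by CLAIRAUT's relation. The mean of $\omega$ along it is $\omega(x)+O(\varepsilon|e_s|+\varepsilon^2)$. Hence

$$\frac\alpha\ell=a(x)\,e_\varphi\big(1+O(\varepsilon|e_s|)\big)+O(\mu^2).\tag{15}$$

Since $|e_\varphi|\le1-e_s^2/2$, this implies

$$|\alpha/\ell|\le a(x)+C_1\mu^2 .\tag{16}$$

*Step 2: steepest links.* Local balance means that

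$$\sigma(x):=\max_y b_f(x,y)=\max_y b_f(y,x).$$

So $\sigma$ does not decrease when we follow an outgoing link of largest anisotropy. Starting where $\sigma$ is largest, such links close into a loop of constant anisotropy. By (2) and (16), all links satisfy

$$|b_f|\le\kappa+C_1\mu^2.\tag{17}$$

*Step 3: an upper bound at a maximum.* Put $U=\sqrt{\kappa-a}$. By hypothesis, $U$ decreases towards the equator with $|U'|\ge k>0$ on each hemisphere. Let $x$ be a clock at which $f-K\mu U$ is largest, with $K>0$ to be chosen. We claim that

$$\sigma(x)\le a(x)+C_1\mu^2 .\tag{18}$$

Otherwise, by (16), the steepest link from $x$ leads to a clock $y$ with $f(y)>f(x)$. Maximality forces $U(y)>U(x)$, so $a(y)<a(x)$. Then $\sigma(y)\ge\sigma(x)>a(y)+C_1\mu^2$, and the next steepest link raises $f$ again. By induction every later clock has $f>f(x)$ and $a<a(x)$, and $f$ rises forever. This is impossible in a finite network.

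*Step 4: the maximum is near the equator.* Suppose $s(x)<s_0-\varepsilon$; the other hemisphere is treated alike. Put $\theta=K_1\mu$. Go from $x$ a distance $\varepsilon/2$ in the westward direction with $e_s=2\theta$, and take a clock $y$ within $\delta$ of the end point. For a large fixed $K_1$, the direction of $y$ has $\theta\le e_s\le3\theta$.

Along the geodesic to $y$ we have $s''=(\rho'/\rho)e_\varphi^2\ge-C$. Therefore, enlarging $K_1$ if necessary,

$$s(y)-s(x)\ge\theta d-Cd^2\ge\theta d/2,\qquad d=d(x,y).$$

If $x$ is the pole, any direction serves, since then $a(x)=0$ and $s(y)=d$.

Maximality now gives $f(x)-f(y)\ge K\mu k\theta d/2$. With (15),

$$\sigma(x)\ge b_f(y,x)\ge a(x)-C\theta^2+\tfrac14K\mu k\theta .$$

For a large fixed $K$ this contradicts (18). So $x$ lies in the belt $|s-s_0|\le\varepsilon$, and

$$\max f\le\max_{\text{belt}}f+K\mu\sqrt\kappa .$$

Reversing the signs of $f$, $\alpha$ and $\varphi$ gives the corresponding bound for the minimum.

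*Step 5: the belt.* Take two clocks in the belt. Mark points on the equator at spacing $\varepsilon/2$, going east from the longitude of the first to within $\varepsilon/2$ of that of the second. Replace them by clocks within $\delta$.

Each link of this chain has $e_s=O(\mu)$ and $a\ge\kappa-C\delta^2$. So $\alpha/\ell\ge\kappa-C\mu^2$ by (15). By (17), $f$ rises by at most $C\mu^2\varepsilon$ on each of the $O(1/\varepsilon)$ links.

The ends of the chain are within $O(\varepsilon)$ of the two clocks. By (17) and the chains of Section 4, joining them costs $O(\varepsilon)$. The two clocks were arbitrary, so $f$ varies by at most $C\mu$ in the belt. This proves (14). ∎

## 8. Consequences for the metre

A length inferred from a one-way time is $\ell(1+b_f)$. The two-way definition proposed in [1] measures $\ell$ and does not depend on $f$.

For one-way measurements with a common time on $M$, a relative deviation $\kappa$ is unavoidable somewhere. This bound is known [2, 3]. Theorem 2 fixes the deviation at almost every point and in every direction, on a surface of any shape. The resulting one-way speed still rests on a convention, but the convention has no free weight, symmetry assumption or outside frame (Tab. 1).

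| Rule | Always exists | Unique | Free of weights | Always attains $\kappa$ |
|---|---|---|---|---|
| Reflection at mid-time | no | when it exists | yes | when it exists |
| Least squares | yes | for a given weight | no | no |
| Minimax | yes | no | yes | yes |
| Balance | yes | yes | yes | yes |

Tab. 1: Synchronization rules on a compact stationary surface

For the whole geoid $\kappa\approx1.55\times10^{-6}$, which corresponds to 465 m/s. The value belongs to the surface being synchronized.

Consider instead a small horizontal circular platform of radius $r$ at latitude $\beta$. To first order and up to a gradient, its form $A$ is that of a disc turning about its own centre at the rate $\Omega\sin\beta$. Balancing the platform alone leaves at most $\Omega r|\sin\beta|/c$, which is below $2.5\times10^{-13}$ per metre of radius.

## Appendix: Earlier work and the limits of the result

**a. HARRIS's weight and MINGUZZI's synchronizations**

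The number $\kappa$ is the weight by which HARRIS [6] classifies the causal behaviour of stationary spacetimes. MINGUZZI [2, 3] identifies it with the least possible maximal anisotropy and constructs minimax synchronizations, for networks and for compact spaces of any dimension. He also shows that limits of $L^p$ minimizers are minimax, that his eikonal synchronization is unique under a curvature condition, and that BOYER–LINDQUIST time is minimax over every axisymmetric region.

The minimax principle, the value in Theorem 2 d), and the use of $L^p$ limits for synchronization are therefore not new. To our knowledge, the uniqueness statement, parts a) to c) of Theorem 2, and Theorem 3 are new.

**b. SCHNEIDER and SCHNEIDER's max-balancing**

Balancing maxima across all cuts of a finite graph is due to SCHNEIDER and SCHNEIDER [7]. The description by loops is found in [8]. Theorem 1 is a version with link lengths. In finite dimensions, the convergence of least-$p$-th-power fits goes back to DESCLOUX [9].

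Groups of clocks are needed in general. Take two triangles, each with anisotropy $\lambda>0$ on all three links in cyclic order, and join them by one link. Any anisotropy between $-\lambda$ and $\lambda$ on the joining link gives local balance. Condition (3) selects zero.

**c. Lipschitz extensions**

For $\alpha=0$, local balance is the infinity-LAPLACE equation on a graph. Following steepest links is a standard device for that equation [10]. With prescribed boundary values, JENSEN [11] proved uniqueness in the continuum, and BUNGERT, CALDER and ROITH [12] proved convergence rates under the scaling $\delta/\varepsilon\to0$.

In the present problem no clock has a prescribed reading and $A$ has circulation, so these theorems do not apply. YU [13] studied related problems without boundary data on the torus.

**d. The conjecture of DASKALOPOULOS and UHLENBECK**

In [14] a map from a closed manifold to the circle is called $\infty$-harmonic if it is a subsequential limit of $p$-harmonic maps. Conjecture 9.2 there states that this map is unique in its homotopy class, up to rotation.

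Let $M$ be a closed Riemannian surface. Choose a smooth map $F$ in the class and put $A=dF$. The maps of the class have the form $F+f$, and the $p$-harmonic one is $F+f_p$ with $w=1$. Theorem 2 c) applies. *The conjecture holds on every closed surface.*

**e. The term $\delta/\varepsilon$ is sharp**

*On any surface of Theorem 3 there is a constant $c_0>0$ with the following property. For each large integer $n$ there are networks with $\nu=0$, $\delta/\varepsilon\le C/n$ and arbitrarily small $\varepsilon$ in which every locally balanced setting varies by at least $c_0/n$.*

In particular, the hypothesis $\delta/\varepsilon\to0$ cannot be dropped from Theorem 2 b).

Take a closed band within $0<s<s_0$, with middle parallel $s_*$, and a slightly wider band around it. Use the conformal coordinate $m=\int ds/\rho$. In the wider band place the clocks at

$$(\varphi,m)=\big(i\xi,\ (j+i/n)\,\xi\big),\qquad i,j\in\mathbb Z,$$

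where $2\pi/\xi$ is a large multiple of $n$. Elsewhere use any clocks with gap $O(\xi)$. Put $\varepsilon=n\xi\rho_{\min}/4$, the minimum being taken over the wider band. Then $\delta/\varepsilon\le C/n$.

The rows $j=\text{const}$ make the angle $\theta=\arctan(1/n)$ with the eastward direction. Links in the band have $|\Delta i|\le n/4$. So an eastward link that does not follow a row has slope at least $5/n$ or at most $-3/n$.

Let $\psi=-(c_1/n)(s-s_*)^2$, with $c_1>0$ so small that $|\psi'|\le a/(2n)$ in the band. Among all link directions, that of the rows is then strictly closest to $A+d\psi$. The component of $A+d\psi$ along the rows is

$$G(s)=a\cos\theta+\psi'\sin\theta,$$

and $G'>0$ for large $n$.

Fix $n$ and let $\varepsilon\to0$. On an eastward row link, $b_\psi$ is the mean of $G$ over the row segment, up to $O(\varepsilon^2)$. On all other links at $x$, it is at most $G(x)-c_n+O(\varepsilon)$ with $c_n>0$. Hence, for some $c_n'>0$,

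$$\max_y b_\psi(x,y)\ge G(x)+c_n'\varepsilon-O(\varepsilon^2),\qquad\max_y b_\psi(y,x)\le G(x)+O(\varepsilon^2).\tag{19}$$

Let $x$ minimize $f-\psi$ among the clocks of the band. If all its neighbours were in the band, local balance would give

$$\max_y b_\psi(x,y)\le\sigma(x)\le\max_y b_\psi(y,x),$$

contrary to (19). So $x$ is within $\varepsilon$ of an edge of the band. For a clock $x_*$ near the middle parallel,

$$f(x_*)-f(x)\ge\psi(x_*)-\psi(x)\ge c_0/n .\qquad∎$$

**f. Concluding remark**

Step III of Section 5 uses a known weak form of SARD's theorem for LIPSCHITZ functions; see [15]. Arguments of SARD type have also given low-dimensional results in weak KAM theory [16].

Theorem 1 and Section 4 hold in every dimension. A three-dimensional region therefore also has a minimax synchronization that satisfies the loop condition. There, however, a curve has no area within a level surface, and step III gives no contradiction. We have not proved uniqueness for volumes. Nor have we obtained a rate of convergence for general surfaces, or more than LIPSCHITZ regularity of the distinguished synchronization.

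## Literature

[1] P. Ostermann, *Die Einweg-Lichtgeschwindigkeit auf der rotierenden Erde und die Definition des Meters*, arXiv preprint (August 2002).

[2] E. Minguzzi, *Synchronization of clocks in relativity theory and computer science*, arXiv:1009.3005, revised version.

[3] E. Minguzzi, *Causality of spacetimes admitting a parallel null vector and weak KAM theory*, arXiv:1211.2685, revised version.

[4] H. Federer, *Geometric Measure Theory*, Springer (1969), §3.2.

[5] S. Ishikawa, *Fixed points and iteration of a nonexpansive mapping in a Banach space*, Proc. Amer. Math. Soc. 59 (1976) 65.

[6] S. G. Harris, *Static- and stationary-complete spacetimes: algebraic and causal structures*, arXiv:1412.7742.

[7] H. Schneider, M. H. Schneider, *Max-balancing weighted directed graphs and matrix scaling*, Math. Oper. Res. 16 (1991) 208.

[8] U. G. Rothblum, H. Schneider, M. H. Schneider, *Characterizations of max-balanced flows*, Discrete Appl. Math. 39 (1992) 241.

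[9] J. Descloux, *Approximations in $L^p$ and Chebyshev approximations*, J. Soc. Indust. Appl. Math. 11 (1963) 1017.

[10] Y. Peres, O. Schramm, S. Sheffield, D. B. Wilson, *Tug-of-war and the infinity Laplacian*, J. Amer. Math. Soc. 22 (2009) 167.

[11] R. Jensen, *Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient*, Arch. Rational Mech. Anal. 123 (1993) 51.

[12] L. Bungert, J. Calder, T. Roith, *Uniform convergence rates for Lipschitz learning on graphs*, arXiv:2111.12370.

[13] Y. Yu, *$L^\infty$ variational problems and weak KAM theory*, Comm. Pure Appl. Math. 60 (2007) 1111.

[14] G. Daskalopoulos, K. Uhlenbeck, *Transverse measures and best Lipschitz and least gradient maps*, arXiv:2010.06551.

[15] G. Alberti, S. Bianchini, G. Crippa, *Structure of level sets and Sard-type properties of Lipschitz maps*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 12 (2013) 863.

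[16] A. Fathi, A. Figalli, L. Rifford, *On the Hausdorff dimension of the Mather quotient*, Comm. Pure Appl. Math. 62 (2009) 445.
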